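\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{{\overline F}}
\newcommand{\X}{{\overline X}}
\newcommand{\U}{{\overline U}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}

\begin{document}

\title[Descent for $CH^2$ without motivic cohomology]
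{Galois descent for codimension two cycles without motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Colliot-Th\'el\`ene relates Galois descent for $CH^2$ to
unramified cohomology in degree three, for varieties which are close to being
rational. We give a short proof using \'etale cohomology with torsion
coefficients and the Hodge decomposition. The one deep input from $K$-theory is
the surjectivity of the Galois symbol in degree two.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte d'un th\'eor\`eme de Colliot-Th\'el\`ene sur la
descente galoisienne des cycles de codimension deux. Elle ne fait appel ni aux
complexes motiviques ni \`a la conjecture de Gersten.
\end{abstract}

\maketitle

The ground field $F$ has characteristic zero. We fix an algebraic closure $\FF$
and put $G=\Gal(\FF/F)$. The letter $X$ stands for a smooth, geometrically
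integral $F$-variety, and $\X$ for its base change to $\FF$. When no coefficients
are shown, $H^q(V)$ is the \'etale cohomology of the scheme or field $V$ with
coefficients in $\Q/\Z(2)=\varinjlim\mu_n^{\otimes2}$. The group $H^3_\nr(X)$
consists of the classes in $H^3(F(X))$ with zero residue at all points of
codimension~$1$ of $X$. A quotient by $H^3(F)$ means a quotient by its image.

The kernel and the cokernel of the base change map
\[
\rho\colon CH^2(X)\longrightarrow CH^2(\X)^G
\]
are closely tied to $H^3_\nr(X)$ and to the Galois module
\[
S=\Pic(\X)\otimes\FF^\times .
\]
This emerged from work of Bloch \cite{Bl2}, Colliot-Th\'el\`ene and Raskind
\cite{CTR}, Kahn \cite{K1,K2}, Pirutka \cite{Pi}, and Colliot-Th\'el\`ene and
Kahn \cite{CTK}. The main theorem of \cite{CT} (Th\'eor\`eme~4.1 there) is an
exact sequence
\[
\Ker\rho\xrightarrow{\alpha}H^1(G,S)\to
\Ker\bigl[H^3_\nr(X)/H^3(F)\to H^3_\nr(\X)\bigr]\to
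\Coker\rho\xrightarrow{\beta}H^2(G,S),
\tag{$*$}\label{main}
\]
together with a criterion for $\alpha$ to be injective. We prove both for every
projective $X$ such that $\Pic(\X)$ is torsion-free and $\Br(\X)=0$, provided
that $X(F)\ne\emptyset$ or $\cd(F)\le3$ (Theorem~\ref{thm}). This contains the
theorem of \cite{CT} (Corollary~\ref{cor}).

Two proofs are given in \cite{CT}. One uses the Gersten resolution of
$\mathcal K_2$, Galois descent for $K_2$ of function fields, and results of
\cite{K1} and \cite[\S6]{CTK}. The other uses the \'etale motivic complex
$\Z(2)$, the Lichtenbaum--Kahn computation of its cohomology, and the structure
of indecomposable $K_3$. Both then need the theorems of \cite{CTR} on
$H^0(\X,\mathcal K_2)$ and $H^1(\X,\mathcal K_2)$, which depend on Suslin's work
on torsion in $K_2$ and on the Weil conjectures. None of this is used below. We
keep only the surjectivity half of the Merkurjev--Suslin theorem, which both
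proofs also require.

The simplification comes from replacing $CH^2(X)$ by the torsion group
$R(X)\otimes\Q/\Z$, where $R(X)$ is the group of codimension~$2$ cycles
\emph{rationally equivalent to zero}. The base change maps of these two groups
have the same kernel and the same cokernel. The second group, however, can be
read off from the ordinary \'etale $H^3$ of open subsets of $X$, so that no
integral cohomology theory is needed.

\medskip
The note is arranged as follows.

\smallskip
In \S\ref{general} we list the standard facts that we use, and we prove the two
assertions just made about $R(X)\otimes\Q/\Z$. The second holds up to a
divisible group $D(X)$.

\smallskip
In \S\ref{hodge} we show, by looking at Hodge types, that $D(\X)=0$ when $X$ is
projective.

\smallskip
In \S\ref{HS} the Hochschild--Serre spectral sequence produces the terms
$H^1(G,S)$ and $H^2(G,S)$.

\smallskip
In \S\ref{principal} the snake lemma gives the theorem.

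\medskip
The device of working with complements of closed subsets of codimension at least
$2$, so as to avoid the Gersten conjecture, is taken from Schreieder
\cite[\S3]{Sch}. The closest work in method is that of Kwok \cite{Kw}. She
combines Schreieder's theory with $\ell$-adic cycle maps and the
Hochschild--Serre spectral sequence to reprove and extend Pirutka's descent
theorem over finite fields, where the groups $H^1(G,S)$ and $H^2(G,S)$ do not
intervene. Other sources are credited in the remarks that follow the proofs.

Two limits of this note should be pointed out.

(i) Our arrows are canonical, but we do not compare them with those of
\cite{CT}. The statement of the theorem does not specify them, and the two
constructions in \cite{CT} are not compared with each other either.

(ii) We do not treat the sequences of \cite[\S2]{CT} for open varieties, nor the
applications in \cite[\S5]{CT}.

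\section{Background and two general facts}\label{general}

Let $Z^2(X)$ be the group of cycles of codimension $2$ on $X$. Consider the
divisor map
\[
\dv\colon C(X):=\bigoplus_{x\in X^{(1)}}F(x)^\times\longrightarrow Z^2(X).
\]
We write $A(X)$ for its kernel and $R(X)$ for its image, so that
$CH^2(X)=Z^2(X)/R(X)$.

Call an open set $U\subset X$ \emph{big} if its complement has codimension at
least $2$, and put
\[
M(X)=\varinjlim_{U\text{ big}}H^3(U).
\]
The sets $\U$ are cofinal among the big open sets of $\X$, so
$M(\X)=\varinjlim H^3(\U)$. We shall use the following standard facts.

\smallskip
(a) \emph{Purity} \cite[VI, \S5 and \S9]{Mi}. For $U$ big, the map
$H^q(\X)\to H^q(\U)$ is bijective if $q\le2$ and injective if $q=3$. Over $\C$
the same holds for singular cohomology with any constant coefficients.

\smallskip
(b) \emph{The Gysin sequence.} Every divisor of $X$ is smooth on some big open
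set. Take the limit of the Gysin sequences of the pairs formed by a big open set
and a smooth divisor in it (cf.\ \cite[\S1.3]{Sch}). As
$H^1(F(x),\Q/\Z(1))=F(x)^\times\otimes\Q/\Z$, the result is an exact sequence
\begin{equation}\label{gysin}
H^2(F(X))\xrightarrow{\ \partial\ }C(X)\otimes\Q/\Z
\xrightarrow{\ \gamma\ }M(X)\longrightarrow H^3_\nr(X)\longrightarrow0 .
\end{equation}

\smallskip
(c) \emph{Symbols.} The group $H^2(F(X),\mu_n^{\otimes2})$ is generated by the
cup products $(f)\cup(g)$ of Kummer classes, with $f,g\in F(X)^\times$
(Merkurjev--Suslin \cite{MS}). The image of $(f)\cup(g)$ under $\partial$ is
$\pm t(f,g)\otimes\frac1n$, where $t(f,g)\in C(X)$ is the family of tame
symbols. The classical reciprocity law states that $\dv t(f,g)=0$. See
\cite[\S7.5 and \S8.1]{GS} for these two formulas.

\smallskip
(d) \emph{Traces.} Let $L/F$ be a finite extension, $\pi\colon X_L\to X$ the
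projection and $N\colon C(X_L)\to C(X)$ the norm. The trace
$\pi_*\colon M(X_L)\to M(X)$ is compatible with the corestriction
$H^3(L)\to H^3(F)$. It commutes with Gysin maps, that is,
$\pi_*\circ\gamma=\gamma\circ(N\otimes1)$. On cycles one has
$\pi_*\circ\dv=\dv\circ N$ \cite[Prop.~1.4]{Fu}. In both settings
$\pi_*\pi^*=[L:F]$.

\medskip
Define
\[
D(X)=\gamma\bigl(A(X)\otimes\Q/\Z\bigr)\subset M(X).
\]
This is a divisible group. By (d) we have $\pi_*D(X_L)\subset D(X)$ and
$\pi_*R(X_L)\subset R(X)$.

\begin{prop}\label{sequence}
There is an exact sequence
\[
0\to R(X)\otimes\Q/\Z\to M(X)/D(X)\to H^3_\nr(X)\to0 .
\]
It maps to the corresponding sequence for $\X$, which is $G$-equivariant.
\end{prop}

\begin{proof}
By (c), the image of $\partial$ lies in the image of $A(X)\otimes\Q/\Z$. The
quotient of $C(X)\otimes\Q/\Z$ by the latter image is $R(X)\otimes\Q/\Z$. The
sequence therefore follows from \eqref{gysin}. All the maps involved commute
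with the pull-back to $\X$ and with automorphisms of the scheme $\X$.
\end{proof}

\begin{prop}\label{shift}
Let $r\colon R(X)\otimes\Q/\Z\to(R(\X)\otimes\Q/\Z)^G$ be the base change map.
There are canonical isomorphisms $\Ker r\simeq\Ker\rho$ and
$\Coker r\simeq\Coker\rho$.
\end{prop}

\begin{proof}
Write $R=R(X)$ and $\overline R=R(\X)$. These groups are torsion-free. The
$G$-module $Z^2(\X)$ is a permutation module, so $H^1(G,Z^2(\X))=0$, and its
group of invariants is $Z^2(X)$. Take the cohomology sequence of
$0\to\overline R\to Z^2(\X)\to CH^2(\X)\to0$ and divide its first two terms by
$R$. This gives an exact sequence
\[
0\to\overline R^G/R\to CH^2(X)\xrightarrow{\ \rho\ }CH^2(\X)^G
\to H^1(G,\overline R)\to0 .
\]
A cycle $z\in\overline R^G$ lies in $R(X_L)$ for some finite $L/F$, and then
$[L:F]z\in R$. Hence $(\overline R\otimes\Q)^G=R\otimes\Q$. Moreover
$H^1(G,\overline R\otimes\Q)=0$. The same procedure, applied to
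$0\to\overline R\to\overline R\otimes\Q\to\overline R\otimes\Q/\Z\to0$, thus
gives an exact sequence with the same outer terms:
\[
0\to\overline R^G/R\to R\otimes\Q/\Z\xrightarrow{\ r\ }
(\overline R\otimes\Q/\Z)^G\to H^1(G,\overline R)\to0 .\qedhere
\]
\end{proof}

\begin{rema}
Proposition~\ref{sequence} is a variant of Bloch's method for studying torsion
cycles \cite{Bl1,CTSS}. See \cite{AS} for that method in Schreieder's setting.
The description of $\Ker\rho$ and $\Coker\rho$ in terms of $R(\X)$ is classical
(cf.\ \cite{Bl2,CTR} and \cite[\S2.1]{CT}). What we add is the passage from
$\rho$ to $r$.
\end{rema}

\section{The group $D(\X)$}\label{hodge}

\begin{prop}\label{vanishing}
If $X$ is projective, then $D(\X)=0$.
\end{prop}

\begin{proof}
Let $\xi\in A(\X)$ be given by rational functions $f_j$ on finitely many prime
divisors $Y_j$, and let $n\ge1$. Choose a big open set $U\subset\X$ such that
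the $Y_j\cap U$ are smooth and pairwise disjoint and each $f_j$ is a unit on
$Y_j\cap U$. Then $\gamma(\xi\otimes\frac1n)$ is represented by the class
$c_n\in H^3(U)$ which is the sum of the Gysin images of the Kummer classes
$(f_j)\in H^1(Y_j\cap U,\mu_n)$. We show that $c_n=0$.

All these data are defined over a countable algebraically closed subfield of
$\FF$, which we may embed in $\C$. Since \'etale cohomology is unchanged by
extensions of algebraically closed fields, we may assume that $F=\C$. We pass to
singular cohomology and identify $\mu_n$ with $\Z/n$. Let $c\in H^3(U,\Q)$ be
the sum of the Gysin images of the integral classes
$\frac1{2\pi i}\,df_j/f_j$ on $Y_j\cap U$. Up to sign, $c_n$ is the image of
$c/n$ in $H^3(U,\Q/\Z)$. So it is enough to prove that $c=0$.

Let $m=\dim X$. Let $\nu_j\colon\widetilde Y_j\to Y_j$ be a resolution of
singularities on which the divisor of $f_j$ has normal crossings. The form
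$df_j/f_j$ is locally integrable on $\widetilde Y_j$. Hence the formula
\[
T(\omega)=\frac1{2\pi i}\sum_j\int_{\widetilde Y_j}
\frac{df_j}{f_j}\wedge\nu_j^*\omega ,
\]
for smooth $(2m-3)$-forms $\omega$, defines a current of degree $3$ on $X$. It
is closed, because the residue formula gives
\[
T(d\eta)=\pm\sum_j\int_{\dv(f_j)}\nu_j^*\eta=\pm\int_{\dv\xi}\eta=0 .
\]
Its class $[T]\in H^3(X,\C)$ has the following two properties.

First, $T(\omega)$ depends only on the component of $\omega$ of type
$(m-2,m-1)$, since $\widetilde Y_j$ has dimension $m-1$ and $df_j/f_j$ has type
$(1,0)$. By the Hodge decomposition and Poincar\'e duality, $[T]\in H^{2,1}(X)$.

Second, $[T]$ restricts to $c$ on $U$, since Gysin maps are given by direct
images of currents. The class $c$ is real, and $H^3(X,\C)\to H^3(U,\C)$ is
injective by (a). So $[T]$ is real.

Therefore $[T]\in H^{2,1}(X)\cap H^{1,2}(X)=0$, and $c=0$.
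\end{proof}

\begin{rema}
The statement is known: it also follows from \cite[Thm.~2.2]{CTR}, whose proof
uses the Weil conjectures. The argument by types is familiar from the
construction of the regulator on $K_1$ by Beilinson \cite{Be} and Levine
\cite{Le}.
\end{rema}

\section{The case where $\Pic(\X)$ is torsion-free and $\Br(\X)$ is zero}
\label{HS}

We first note that
\begin{equation}\label{inj}
H^q(F)\to H^q(F(X))\ \text{ is injective if $X(F)\ne\emptyset$ or $\cd(F)<q$.}
\end{equation}
In the second case $H^q(F)=0$. In the first, local parameters at a rational
point give an $F$-embedding of $F(X)$ in $F((t_1))\cdots((t_m))$. For any field
$k$ of characteristic zero, the map $H^q(k)\to H^q(k((t)))$ is injective, since
$\bigcup_nk((t^{1/n}))$ has the same absolute Galois group as $k$.

\begin{prop}\label{descent}
Assume that $X$ is projective, that $\Pic(\X)$ is torsion-free and that
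$\Br(\X)=0$. Assume also that $X(F)\ne\emptyset$ or $\cd(F)\le3$. Then base
change induces a map $\psi$ which fits into an exact sequence
\[
0\to H^1(G,S)\to\frac{M(X)}{D(X)+H^3(F)}\xrightarrow{\ \psi\ }M(\X)^G
\to H^2(G,S).
\]
\end{prop}

\begin{proof}
The Picard variety of $\X$ has no torsion, so it is zero and $\Pic(\X)$ is a
lattice. The Kummer sequence gives $H^1(\X,\mu_n)=0$ and
$H^2(\X,\mu_n)=\Pic(\X)/n$. By (a), every big open set $U\subset X$ therefore
satisfies
\[
H^0(\U)=\Q/\Z(2),\qquad H^1(\U)=0,\qquad
H^2(\U)=\Pic(\X)\otimes\Q/\Z(1)=S_\tors .
\]
Consider the spectral sequence $E_2^{pq}=H^p(G,H^q(\U))\Rightarrow H^{p+q}(U)$.
Its row $q=1$ is zero. The differentials arriving at position $(4,0)$ are zero
too, because $H^4(F)\to H^4(U)$ is injective by \eqref{inj}. Hence
$E_\infty^{1,2}=E_2^{1,2}$ and $E_\infty^{0,3}=\Ker[E_2^{0,3}\to E_2^{2,2}]$.
Put $W=H^1(G,S_\tors)$. In the limit over $U$ we obtain an exact sequence
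\begin{equation}\label{hs}
0\to W\to M(X)/H^3(F)\to M(\X)^G\to H^2(G,S_\tors).
\end{equation}
Since $S$ is divisible, $S/S_\tors$ is a $\Q$-vector space. So
$H^2(G,S_\tors)=H^2(G,S)$, and the map $W\to H^1(G,S)$ is surjective with
divisible kernel $W_1$. Let $W_2$ be the image of $D(X)$ in $M(X)/H^3(F)$. It is
divisible, and it lies in $W$ by Proposition~\ref{vanishing}. It remains to
prove that $W_1=W_2$.

Choose a finite extension $L\subset\FF$ of $F$ such that $\Pic(X_L)\to\Pic(\X)$
is onto, and let $e=[L:F]$. We show that $W_1$ and $W_2$ both equal $eW$. Being
divisible, both are contained in $eW$.

By Hilbert's Theorem 90 we have $H^1(L,S)=0$. So $e$ kills $H^1(G,S)$, that is,
$eW\subset W_1$.

For $W_2$ we use the sequence \eqref{hs} for $X_L$. Its first term is
\[
W_L=H^1(L,S_\tors)=\Pic(\X)\otimes L^\times\otimes\Q/\Z .
\]
This group is generated by the elements $[Y]\otimes a\otimes\frac1n$, where $Y$
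is a prime divisor of $X_L$ and $a\in L^\times$. The spectral sequence is
compatible with cup products. Hence such an element maps, up to sign, to the
image in $M(X_L)/H^3(L)$ of
\[
\cl(Y)\cup(a)\in H^3(X_L,\mu_n^{\otimes2}).
\]
By the projection formula, this cup product gives the element
$\pm\gamma(a_Y\otimes\frac1n)$ of $M(X_L)$, where $a_Y\in C(X_L)$ is the
constant function $a$ on $Y$. A constant has zero divisor, so $a_Y\in A(X_L)$.
Thus $W_L$ lies in the image of $D(X_L)$. Now let $w\in W$. Then $\pi^*w\in W_L$,
and (d) gives $ew=\pi_*\pi^*w\in W_2$.
\end{proof}

\section{The descent theorem}\label{principal}

\begin{theo}\label{thm}
Let $X$ be a smooth, projective, geometrically integral variety over a field $F$
of characteristic zero. Assume that $\Pic(\X)$ is torsion-free, that
$\Br(\X)=0$, and that $X(F)\ne\emptyset$ or $\cd(F)\le3$. Then there is an exact
sequence
\begin{multline*}
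\Ker\bigl[CH^2(X)\to CH^2(\X)^G\bigr]\xrightarrow{\ \alpha\ }
H^1(G,\Pic(\X)\otimes\FF^\times)\\
\to\Ker\bigl[H^3_\nr(X,\Q/\Z(2))/H^3(F,\Q/\Z(2))\to H^3_\nr(\X,\Q/\Z(2))\bigr]\\
\to\Coker\bigl[CH^2(X)\to CH^2(\X)^G\bigr]\xrightarrow{\ \beta\ }
H^2(G,\Pic(\X)\otimes\FF^\times).
\end{multline*}
If $X(F)\ne\emptyset$ or $\cd(F)\le2$, then $\alpha$ is injective.
\end{theo}

\begin{proof}
In the sequence of Proposition~\ref{sequence} for $X$, divide the last two terms
by $H^3(F)$. In the sequence for $\X$, where $D(\X)=0$, take $G$-invariants. We
get a commutative diagram with exact rows
\[
\begin{CD}
@. R(X)\otimes\Q/\Z @>{\iota}>> \dfrac{M(X)}{D(X)+H^3(F)} @>>>
\dfrac{H^3_\nr(X)}{H^3(F)} @>>> 0\\
@. @VV{r}V @VV{\psi}V @VV{h}V @.\\
0 @>>> (R(\X)\otimes\Q/\Z)^G @>>> M(\X)^G @>>> H^3_\nr(\X)^G. @.
\end{CD}
\]
The snake lemma gives an exact sequence
\[
\Ker r\to\Ker\psi\to\Ker h\to\Coker r\to\Coker\psi .
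\]
Proposition~\ref{shift} identifies $\Ker r$ with $\Ker\rho$ and $\Coker r$ with
$\Coker\rho$. Proposition~\ref{descent} identifies $\Ker\psi$ with $H^1(G,S)$
and embeds $\Coker\psi$ in $H^2(G,S)$. This is the required sequence.

Suppose that $X(F)\ne\emptyset$ or $\cd(F)\le2$. An element of $\Ker\iota$,
viewed in $M(X)/D(X)$ by Proposition~\ref{sequence}, comes from a class in
$H^3(F)$ which vanishes in $H^3_\nr(X)$. That class is zero by \eqref{inj}. So
$\iota$ is injective, and so is its restriction $\alpha$.
\end{proof}

\begin{cor}[Colliot-Th\'el\`ene {\cite[Th\'eor\`eme 4.1]{CT}}]\label{cor}
Let $X$ be a smooth, projective, geometrically integral $F$-variety such that
\begin{enumerate}
\item[(i)] $\deg\colon CH_0(X_\Omega)\to\Z$ is bijective for a universal domain
$\Omega\supset F$;
\item[(ii)] $\Pic(\X)$ has no torsion;
\item[(iii)] $H^3(\X,\Z_\ell)$ has no torsion, for every prime $\ell$;
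\item[(iv)] $X(F)\ne\emptyset$ or $\cd(F)\le3$.
\end{enumerate}
Then there is an exact sequence \eqref{main}, in which $\alpha$ is injective if
$X(F)\ne\emptyset$ or $\cd(F)\le2$.
\end{cor}

\begin{proof}
We only need to know that $\Br(\X)=0$. As in \cite{CT}, this follows from two
classical results. By the theorem of Mumford and Roitman, (i) implies
$H^2(X,\mathcal O_X)=0$ (see \cite{BS} or \cite[Thm.~10.17]{Vo}). By
Grothendieck's computation \cite[\S8]{Gr}, a smooth projective variety in
characteristic zero with $H^2(X,\mathcal O_X)=0$ has
$\Br(\X)\simeq\bigoplus_\ell H^3(\X,\Z_\ell(1))_\tors$. This group is zero
by~(iii).
\end{proof}

\begin{remas}
(a) Suppose that $\X$ is rational. Then $\Pic(\X)$ is torsion-free, and
$\Br(\X)$ and $H^3_\nr(\X)$ vanish. Under (iv), the sequence \eqref{main} thus
holds with middle term $H^3_\nr(X)/H^3(F)$.

(b) The map $\alpha$ is explicit. Let $z$ be a cycle whose class lies in
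$\Ker\rho$, and write $nz=\dv\xi$ with $n\ge1$ and $\xi\in C(X)$. The class
$\gamma(\xi\otimes\frac1n)$ vanishes over $\FF$. By \eqref{hs} it defines an
element of $H^1(G,S_\tors)$, whose image in $H^1(G,S)$ is $\alpha(z)$.

(c) Theorem~\ref{thm} makes no assumption on zero-cycles. Its geometric
hypotheses hold, for instance, for smooth complete intersections of dimension at
least $3$ in projective space, of any degree. We do not claim this extra
generality as new. These hypotheses are condition (H1) of Colliot-Th\'el\`ene
and Scavia \cite{CTS}, and the proof of their Th\'eor\`eme~4.1 contains what is
needed to extend the $K$-theoretic argument to that case. They too play
divisibility against the finite exponent of $H^1(G,S)$, as we did in
\S\ref{HS}.
\end{remas}

\end{document}
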